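\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Dc}{{\cal D}}
\newcommand{\Ec}{{\cal E}}
\newcommand{\Ic}{{\cal I}}
\newcommand{\av}{{\bf a}}

\begin{document}

\title{Sextic invariants at fixed and arbitrary energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Potentials $W(\theta)/r^2+U(\theta)/r^3$ on the Euclidean plane are
studied, together with invariants that are polynomial in the momenta and in
$1/r$ and have leading term $p_\theta^m$. For $m=3,4,6$, and for no other
$m\ge3$, conservation at zero energy implies integrability at every energy.
The conditions for a sextic invariant are therefore not overdetermined. For
$W=0$ we reduce them to one quadrature and attach a real integrable
potential to every real monic polynomial of degree six. This gives a family
with four essential parameters. A second family, with $W\ne0$, is obtained
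in closed form. For all these systems we determine every polynomial
invariant and show that six is the lowest degree of a second invariant.
\end{abstract}

\section{Introduction}

The orbits of a natural Hamiltonian system at a given energy are geodesics
of the Jacobi metric, and an invariant polynomial in the momenta is a
Killing tensor of that metric. An invariant is called \emph{weak} if it is
conserved at one energy and \emph{strong} if it is conserved at all
energies. The two notions were treated together for quadratic invariants in
\cite{RP}, for cubic ones in \cite{KR}, and for quartic ones by Karlovini,
Pucacco, Rosquist and Samuelsson \cite{KPRS}. In the quartic case the strong
conditions form an overdetermined system. Several solutions are found in
\cite{KPRS}, among them
\begin{equation}\label{old}
V=\frac{ae^{\theta}+be^{-\theta}}{r^3}+\frac{ce^{2\theta}+de^{-2\theta}}{r^4},
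\end{equation}
whose invariant has leading term $p_\theta^4$. That paper proposes
invariants of higher degree as the next problem.

Much more is now known in degree four. Yehia's master system \cite{Y06} and
its relatives \cite{YH} contain many parameters, and there are comparable
cubic families \cite{Sel,Y02,Val}. Degree six has remained a collection of
examples. Apart from separable systems, the classical ones on the Euclidean
plane are of Holt, Toda and Calogero--Moser type \cite{Bog,Hiet}. Tsiganov
\cite{Ts} constructed others with a position dependent kinetic term, and
Porubov and Tsiganov \cite{PT} listed 21 systems with sextic invariants.

Here we consider the Hamiltonians
\begin{equation}\label{H}
H=\frac12\Bigl(p_r^2+\frac{p_\theta^2}{r^2}\Bigr)+V,\qquad
V=\frac{W(\theta)}{r^2}+\frac{U(\theta)}{r^3},
\end{equation}
and prove three statements. The first uses the notion of a \emph{regular}
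function of rank $m$, a polynomial in $p_\theta,p_r,1/r$ with leading term
$p_\theta^m$ that is defined precisely in section 2.3.

\medskip\noindent{\bf (A)} \emph{For $m=3,4,6$, every regular weak invariant
of rank $m$ of (\ref{H}) at zero energy is the restriction of a regular
strong invariant. For every other $m\ge3$ this is false.}

\medskip\noindent{\bf (B)} \emph{The potentials $U(\theta)/r^3$ having a
strong invariant $I$ with leading term $p_\theta^6$ are exactly those given
by the seven ordinary differential equations (\ref{S}). These equations have
six independent first integrals, the coefficients of a monic sextic
polynomial $Q(t)$. Every real monic sextic $Q$ is realized by a real
analytic potential $V_Q$ all of whose polynomial invariants are polynomials
in $H$ and $I$. Two potentials $V_Q$ are equivalent, under similarities and
rescaling, only if the roots of their polynomials are related by an affine
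map.}

\medskip\noindent{\bf (C)} \emph{Let $g_2,g_3,b,c$ and $\kappa\ne0$ be real
and put}
\begin{equation}\label{PhiPsi}
\Phi=v^3+g_2v+g_3,\qquad \Psi=3v^4+6g_2v^2+12g_3v-g_2^2 .
\end{equation}
\emph{For $v$ greater than all real zeros of $\Phi\Psi$, the potential}
\begin{equation}\label{VC}
V=\frac{2\Phi}{\Psi}\Bigl(\frac{b+cv}{r^2}+\frac{\kappa\sqrt{3\Phi}}{r^3}\Bigr),
\qquad \theta=\int\frac{\sqrt\Psi}{2\Phi}\,dv,
\end{equation}
\emph{has the sextic strong invariant $I$ of eq.(\ref{IC}). All its
polynomial invariants are polynomials in $H$ and $I$.}
\medskip

The nearest earlier results are the following. The cubic counterpart of
(\ref{S}) goes back to Thompson \cite{Th} (see also \cite{Hiet,Sen}), and
the quartic counterpart describes flat members of the master system
\cite{Y06}. In degree six, coupling constant metamorphosis \cite{CCM} of the
$G_2$ Toda lattices gives particular solutions of (\ref{S}) in which $U$ is
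a sum of exponentials. The simplest of them corresponds to $Q=t^6$. To our
knowledge, statement (A) and the families (B) and (C) are new.

Section 2 collects general facts about polynomial invariants and section 3
proves (A). The families (B) and (C) are constructed in sections 4 and 5.
Section 6 determines all their invariants, counts the essential parameters
and tabulates the results. Section 7 contains concluding remarks.

\section{Polynomial invariants in polar variables}

\subsection{Representation of the dynamics}

All potentials are real analytic on a simply connected domain. As in
(\ref{old}), they need not be periodic in $\theta$, so the domain is a
sector of the plane or of the covering of the punctured plane. We write
\[
L=p_\theta,\qquad p=p_r,\qquad \rho=1/r,\qquad D=rp_r ,
\]
so that $2H=p^2+\rho^2(L^2+2W)+2U\rho^3$. A prime denotes $d/d\theta$. In
the variables $\theta,L,\rho,p$, the derivation $\Dc=r^2\,d/dt$ along the
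flow is
\begin{equation}\label{D}
\Dc=L\,\partial_\theta-(W'+\rho U')\,\partial_L-p\,\partial_\rho
+\rho\,(L^2+2W+3U\rho)\,\partial_p .
\end{equation}
A polynomial $I$ in the momenta is a strong invariant, or simply an
invariant, if $\Dc I=0$. We call it a weak invariant if $\Dc I$ vanishes for
all complex momenta with $H=0$. Where $V<0$, this amounts to the Killing
tensor equations of the Jacobi metric $-2V(dx^2+dy^2)$.

\subsection{The space of invariants}

Let $\Ic_m(V)$ be the space of invariants of degree at most $m$ in the
momenta, complex coefficients being allowed. The leading term of an
invariant is a Killing tensor of the plane, hence a polynomial in
$p_x,p_y,L$ \cite{Hiet}.

In particular, a Killing tensor of rank $n$ has components of degree at most
$n$ in $x,y$. By linear algebra, the derivatives of order $n+1$ of any
symmetric tensor of rank $n$ are then constant linear combinations of the
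$n$th derivatives of its symmetrized gradient. For an invariant, the
symmetrized gradient of the coefficient of rank $n$ is a multiple of the
contraction of the coefficient of rank $n+2$ with $dV$. The vector $J$ of
all derivatives of order at most $m$ of all coefficients therefore obeys a
closed linear system $dJ=\Omega J$, in which the entries of $\Omega$ are
constants or linear combinations of derivatives of $V$.

Thus $\Ic_m(V)$ is finite dimensional, an invariant is determined by the
value of $J$ at one point, and a local invariant continues analytically to
the whole domain. Moreover, if $V_n\to V$ uniformly on a disc together with
all derivatives, then
\begin{equation}\label{semi}
\limsup_{n\to\infty}\,\dim\Ic_m(V_n)\le\dim\Ic_m(V).
\end{equation}
To see this, choose bases of $\Ic_m(V_n)$ whose vectors $J$ are orthonormal
at the centre of the disc, and pass to a subsequence on which these vectors
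converge. Solutions of linear systems depend continuously on the data, so
the bases converge to independent invariants of $V$.

\subsection{Invariants with leading term $p_\theta^m$}

Give $L,\rho,p$ the weights $1,2,3$. We call $I$ \emph{regular of rank $m$}
if it is a polynomial in $L,\rho,p$ with coefficients depending on $\theta$,
its monomials have weights $m,m-2,m-4,\dots$, and the coefficient of $L^m$
is $1$. Its leading term in the momenta is then $L^m$. In the notation of
\cite{KPRS} this corresponds to $S(z)=(iz)^m$.

For homogeneous potentials, regularity is no restriction. \emph{If
$U(\theta)/r^3$ has an invariant with leading term $L^m$, then it has a
regular one whose monomials all have weight $m$.}

Indeed, the dilations $(L,\rho,p)\mapsto(\tau L,\tau^2\rho,\tau^3p)$ and
time reversal multiply $\Dc$ by constants, so they act on $\Ic_m$. Project
the invariant onto the generalized eigenspace of weight $m$ and keep the
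part with the parity of $m$. The leading term is unchanged, and the result
has the form
\[
I=\sum_{j,k} f_{jk}\,\rho^jD^kL^{m-2j-k},
\]
where each $f_{jk}$ is a polynomial in $X=\ln r$ with coefficients depending
on $\theta$. We have $\Dc X=D$ and $\Dc D=D^2+L^2+3U\rho$. The coefficient
of $D^{k+1}L^{m-2j-k}$ in $\Dc I=0$ therefore gives
\begin{multline*}
(\partial_X+k-j)f_{jk}+\partial_\theta f_{j,k+1}+(k+2)f_{j,k+2}\\
=(m-2j-k+1)\,U'f_{j-1,k+1}-3(k+2)\,Uf_{j-1,k+2}.
\end{multline*}
We claim that $f_{jk}$ is independent of $X$ and vanishes for $k>j$. This
holds for $j=0$. Assume it for $j-1$ and proceed downwards in $k$, noting
that $\partial_X+k-j$ is invertible on polynomials when $k\ne j$. For $k>j$
the equation gives $f_{jk}=0$. For $k=j$ it gives $\partial_Xf_{jj}=0$. For
$k<j$ all its other terms are independent of $X$, and hence so is $f_{jk}$.
Since $\rho^jD^k=\rho^{j-k}p^k$, the invariant is regular.

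\section{From fixed to arbitrary energy}

\subsection{Ranks three, four and six}

Let $I$ be a regular weak invariant of rank $m$. By (\ref{D}), $\Dc I$ is a
polynomial in $L,\rho,p$ with monomials of weights $m+1,m-1,\dots$. Divide
it by $2H$, which is monic and quadratic in $p$ and has monomials of weights
$6$ and $4$. The remainder is linear in $p$ and vanishes at both roots of
$H$, so it is zero. Thus
\begin{equation}
\Dc I=RH,
\end{equation}
where the monomials of $R$ have weights $m-5,m-7,\dots$.

For $m=3$ and $m=4$ there are no such monomials, and $I$ is already strong.
For $m=6$ the only possibility is $R=\chi(\theta)L$. Since $\Dc\theta=L$ and
$\Dc H=0$, the function
\[
I-H\int\chi\,d\theta
\]
is a regular strong invariant that equals $I$ at zero energy. This proves
the first half of (A).

\subsection{Exponential potentials}

The second half of (A), and section 6, depend on the invariants of
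\begin{equation}\label{exp}
V=\kappa\,e^{\lambda\theta}/r^3,\qquad \kappa\ne0,\quad
\lambda=\tan\varphi,\quad 0<\varphi<\pi/2 .
\end{equation}
\emph{For this potential $\Ic_m$ has a basis of products $H^jK_n$ with
distinct pairs $(j,n)$, where $K_n$ is an invariant with leading term $L^n$.
A value $n>0$ can occur only if}
\begin{equation}\label{cryst}
n\varphi\in\pi\mathbb Z\qquad\hbox{and}\qquad 4\cos^2\varphi\in\mathbb Z .
\end{equation}
This is a form of the root system condition for Toda lattices
\cite{AvM,KT}. We give a proof because arbitrary leading terms must be
allowed.

Put $u=r^2V$ and $\Ec=r^2H=\frac12(L^2+D^2)+u$, and let $z=re^{i\theta}$,
$\xi=D+iL$, $\bar\xi=D-iL$. Then
\begin{equation}\label{expflow}
\Dc L=-\lambda u,\qquad \Dc D=2\Ec+u,\qquad \Dc\Ec=2D\Ec,\qquad \Dc z=\xi z .
\end{equation}
The commuting maps
\[
(r,\theta,L,D)\mapsto
\bigl(e^{\mu}r,\ \theta+\nu,\ e^{(\lambda\nu-\mu)/2}L,\ e^{(\lambda\nu-\mu)/2}D\bigr)
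\]
multiply $\Dc$ by constants and so act on $\Ic_m$. As $p_x+ip_y=\xi/\bar z$,
the Killing tensors of the plane have the basis
$L^n(\bar\xi/z)^a(\xi/\bar z)^b$. The maps multiply such a monomial by
\[
\exp\bigl[\tfrac12(n+a+b)(\lambda\nu-\mu)-(a+b)\mu-i(a-b)\nu\bigr].
\]
These characters are all different, because $\lambda$ is real and nonzero.
Hence $\Ic_m$ has a basis of joint eigenvectors with distinct monomial
leading terms.

Let $K$ be one of them. Time reversal commutes with the maps, so $K$ has a
definite parity in the momenta. Its transformation law then shows that
$z^a\bar z^bK$ is a polynomial in $L,D,u$ with constant coefficients, which
is homogeneous when $u$ is given degree two. Write this polynomial as
$\Ec^j\hat K$, with $\hat K$ not divisible by $\Ec$. From (\ref{expflow}),
\begin{equation}\label{cof}
\Dc\hat K=\bigl[(a-j)\xi+(b-j)\bar\xi\bigr]\hat K .
\end{equation}
On $\Ec=0$ we have $u=-\xi\bar\xi/2$. There $\hat K$ becomes a nonzero
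binary form in $L,D$, on which $\Dc$ acts as
$u(\partial_D-\lambda\partial_L)$. By (\ref{cof}), $\Dc\hat K/\hat K$ has no
poles, so the only possible linear factors are $\xi$, $\bar\xi$ and
$\Lambda=L+\lambda D$. If $\xi$ and $\bar\xi$ have multiplicities $k$ and
$l$, eq.(\ref{cof}) reads
\[
-\tfrac12k(1-i\lambda)=b-j,\qquad -\tfrac12l(1+i\lambda)=a-j .
\]
The imaginary parts give $k=l=0$, and then $a=b=j$. After normalization we
therefore have $K=H^jK_n$, where $K_n-L^n$ is divisible by $u$ and
\[
K_n=C_0\Lambda^n+\Ec\,T(\Lambda,D)+O(\Ec^2),\qquad C_0\ne0 .
\]
Setting $u=0$ and $D=\pm iL$ gives $C_0(1\pm i\lambda)^n=1$, which implies
the first condition in (\ref{cryst}).

Since $\Dc\Lambda=2\lambda\Ec$, the terms linear in $\Ec$ in $\Dc K_n=0$ are
\[
2\lambda nC_0\Lambda^{n-1}+2DT
-\tfrac12\bigl[(\Lambda-\lambda D)^2+D^2\bigr]\partial_DT=0 .
\]
For $n>0$ the polynomial $T$ cannot vanish. If $d$ is its degree in $D$, the
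coefficient of $D^{d+1}$ gives $d=4/(1+\lambda^2)=4\cos^2\varphi$. This is
the second condition.

\subsection{The remaining ranks}

Let $m=5$ or $m\ge7$, and take $\varphi=\pi/m$ and $\kappa=-1$ in
(\ref{exp}). Then $4\cos^2\varphi$ is not an integer, so every strong
invariant is a polynomial in $H$.

On the other hand, $\Lambda^m$ is a weak invariant. The zero energy relation
$D^2=-L^2-2u$ reduces it to the form $B_0(L,u)+DB_1(L,u)$. Since
$(1\pm i\lambda)^m=-\cos^{-m}\varphi$, at $u=0$ we have $B_1=0$ and
$B_0=-L^m\cos^{-m}\varphi$. So $B_1$ is divisible by $u$. As $u=U\rho$ and
$Du=Up$, a constant multiple of $B_0+DB_1$ is a regular weak invariant of
rank $m$. It has no regular strong extension, which completes the proof of
(A).

\section{Sextic invariants at arbitrary energy}

\subsection{The integrability conditions}

Let $W=0$. By section 2.3 we may take
\begin{equation}\label{I6}
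I=L^6+\alpha L^4\rho+\beta L^3p+\gamma L^2\rho^2+\delta L\rho p
+\eta p^2+\epsilon\rho^3 ,
\end{equation}
with coefficients depending on $\theta$. The monomials that occur in $\Dc I$
are $L^4p$, $L^5\rho$, $L^3\rho^2$, $L^2\rho p$, $Lp^2$, $L\rho^3$ and
$\rho^2p$. Their coefficients vanish if and only if
\begin{equation}\label{S}
\begin{aligned}
\beta'&=\alpha, & \alpha'&=6U'-\beta,\\
\gamma'&=4\alpha U'-3\beta U-\delta,\qquad &
\delta'&=3\beta U'+2\gamma-2\eta,\\
\eta'&=\delta, & \epsilon'&=2\gamma U'-3\delta U,\\
\delta\,U'&=6\eta U-3\epsilon .
\end{aligned}
\end{equation}
These are seven equations for the seven functions
$\av=(U,\alpha,\beta,\gamma,\delta,\eta,\epsilon)$. They define a rational
vector field that is regular where $\delta\ne0$. Any initial value with
$\delta\ne0$ thus yields a strongly integrable potential.

If $U$ is not constant, then $\delta$ cannot vanish identically. Otherwise
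$\eta$ would be constant, and we would obtain in turn $\epsilon=2\eta U$,
$\gamma=\eta$, $\beta=0$, $\alpha=0$ and $U'=0$.

The system is invariant under the scaling
\[
\sigma\cdot\av=(\sigma U,\sigma\alpha,\sigma\beta,
\sigma^2\gamma,\sigma^2\delta,\sigma^2\eta,\sigma^3\epsilon).
\]
Substitution shows that $e^{\theta/\sqrt3}\cdot\av_*$ is a solution, where
\begin{equation}\label{astar}
\av_*=(4,\ 6,\ 6\sqrt3,\ -51,\ -6\sqrt3,\ -9,\ -64).
\end{equation}
This is the potential (\ref{exp}) with $\varphi=\pi/6$, the metamorphosis of
the open $G_2$ Toda lattice.

\subsection{A conserved polynomial}

For fixed $\theta$ and $L=1$, the equations $I=2tH$ define a pencil of cubic
curves in the $(\rho,p)$ plane, with parameter $t$. We show that the values
of $t$ at which the curve is singular do not depend on $\theta$. Put
\begin{align*}
F&=(I-2tH)\big|_{L=1}\\
&=(\eta-t)p^2+(\beta+\delta\rho)p
+1+\alpha\rho+(\gamma-t)\rho^2+(\epsilon-2tU)\rho^3 .
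\end{align*}
Completing the square in $p$ gives the cubic
\begin{align}\label{C}
C(\rho)&=\tfrac14(\partial_pF)^2+(t-\eta)F\nonumber\\
&=\tfrac14(\beta+\delta\rho)^2
+(t-\eta)\bigl[1+\alpha\rho+(\gamma-t)\rho^2+(\epsilon-2tU)\rho^3\bigr].
\end{align}
With $C=\sum c_k\rho^k$, its discriminant is
\[
\Delta=c_1^2c_2^2-4c_0c_2^3-4c_1^3c_3+18c_0c_1c_2c_3-27c_0^2c_3^2 .
\]
The highest term in $t$ is $4t^7$, and it comes from $-4c_0c_2^3$. Also
$\Delta=0$ at $t=\eta$, where $C$ is a square. Hence
\begin{equation}\label{Q}
Q(t;\av)=\frac{\Delta}{4(t-\eta)}
\end{equation}
is a monic sextic in $t$ whose coefficients are polynomials in $\av$. Under
scaling, $Q(\sigma^2t;\sigma\cdot\av)=\sigma^{12}Q(t;\av)$.

\emph{The six coefficients of $Q$ are first integrals of (\ref{S}). Together
with $U$, they are local coordinates at $\av_*$.}

We work near $\av_*$. At that point
\begin{gather*}
c_0=t+36,\qquad c_1=6t,\\
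c_2=-(t^2+60t+432),\qquad c_3=-8(t+8)(t+9),
\end{gather*}
which gives $\Delta=4t^6(t+9)$ and $Q=t^6$. At $t=0$ we have
$C=36(1+2\rho)^2(1-4\rho)$. Correspondingly, $F$ has a nondegenerate
critical point at $P_0=(-1/2,\sqrt3/2)$, and both $F$ and $H$ vanish there.

For small complex $t$ and for $\av$ near $\av_*$, let $P(t;\av)$ be the
nearby critical point of $F$ and $f(t;\av)$ its critical value. One critical
value of $C$ is then $(t-\eta)f$, and the other is close to $36$. The
discriminant of a cubic is $-27c_3^2$ times the product of its two critical
values. Therefore
\begin{equation}\label{unit}
Q=wf,
\end{equation}
where $w(t;\av)$ is analytic and does not vanish.

To prove conservation, evaluate $\Dc(I-2tH)=0$ at $L=1$ and $(\rho,p)=P$.
The derivatives of $I-2tH$ with respect to $\rho$ and $p$ vanish there. By
Euler's identity for weight six, its derivative with respect to $L$ is $6f$.
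Eq.(\ref{D}) thus gives
\[
\partial_\theta f=6\rho\,U'f
\]
along any solution of (\ref{S}) near $\av_*$. By (\ref{unit}),
$\partial_\theta Q/Q$ is holomorphic in a fixed disc about $t=0$. For $\av$
close to $\av_*$ this disc contains all six roots of $Q$. Since
$\partial_\theta Q$ has degree at most five in $t$, it must vanish. The
derivative of $Q$ along the vector field is rational in $\av$ and vanishes
on an open set, so it vanishes identically.

To prove the second assertion, let a dot denote a variation at $\av_*$ with
$\dot U=0$ and $\dot Q=0$. Write $P(t)=P(t;\av_*)$. The first variation of a
critical value is the variation of the function at the critical point. From
(\ref{unit}) and $Q=t^6$ we therefore get
\begin{equation}\label{orders}
\dot I(P(t))=\dot f=O(t^6),\qquad
2H(P(t))=-\partial_tf=h_0t^5+O(t^6),\quad h_0\ne0 .
\end{equation}
Put $\zeta=p/\rho$, so that $2H=\rho^2(1+\zeta^2+8\rho)$. Then $\zeta$ and
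$H$ are coordinates near $P_0$. Differentiating $\nabla F=0$ with respect to
$t$ shows that the Hessian of $F$ maps $dP/dt$ to $2\nabla H\ne0$. So
$dP/dt\ne0$, and by (\ref{orders}) $d\zeta/dt\ne0$ at $t=0$.

Now write the variation of (\ref{I6}) as
\[
\dot I=2\dot\eta H+\rho\,(b_0+b_1\zeta+b_2\rho+b_3\zeta\rho+b_4\rho^2).
\]
Along $P(t)$ the bracket is $O(t^5)$ and $\rho=-(1+\zeta^2)/8+O(t^5)$. On
substituting $\rho=-(1+\zeta^2)/8$, the bracket becomes a polynomial in
$\zeta$ of degree at most four with a zero of order five. It therefore
vanishes. Its five terms have the different degrees $0,\dots,4$, so all the
$b_k$ are zero. Eq.(\ref{orders}) then forces $\dot\eta=0$. The variation is
zero, which completes the proof.

It follows that the general solution of (\ref{S}) lies on an algebraic curve
on which $Q(t;\av)$ is fixed. The angle is the Abelian integral
\begin{equation}\label{quad}
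\theta=\int\frac{\delta\,dU}{6\eta U-3\epsilon}
\end{equation}
on that curve.

\subsection{The potential associated with a given polynomial}

Let $Q$ be any real monic sextic. The polynomial
$Q_\sigma(t)=\sigma^{-12}Q(\sigma^2t)$ depends polynomially on $\sigma^{-2}$
and tends to $t^6$ as $\sigma\to\infty$. By the inverse function theorem,
for large $\sigma$ there is a unique real point $\av_\sigma$ near $\av_*$
with $U=4$ and polynomial $Q_\sigma$. It is analytic in $\sigma^{-2}$.

On the curve $\sigma\mapsto\sigma\cdot\av_\sigma$ we have $U=4\sigma$, and
the polynomial (\ref{Q}) equals $Q$. Locally this curve is a full level set
of the six first integrals, so the vector field is tangent to it. Along it,
\[
\frac{\sigma'}{\sigma}=\frac{6\eta U-3\epsilon}{\delta\,U}.
\]
The right hand side is invariant under scaling. It is therefore an analytic
function of $\sigma^{-2}$, with the value $1/\sqrt3$ at $\sigma=\infty$.
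Integration, with a suitable origin for $\theta$, gives a real solution of
(\ref{S}) on a half line $\theta>\theta_0$, with potential
\begin{equation}\label{VQ}
V_Q=\frac{e^{\theta/\sqrt3}}{r^3}\;g_Q\bigl(e^{-2\theta/\sqrt3}\bigr).
\end{equation}
Here $g_Q$ is analytic at the origin and $g_Q(0)=4$.

\section{Sextic strong invariants generated by cubic weak invariants}

In \cite{KPRS}, quartic strong invariants are obtained from quadratic weak
ones. Statement (A) suggests a similar step from degree three to degree six,
since a cubic weak invariant may fail to be regular while its square is
regular at zero energy. The cubic weak invariants used here are those of the
systems of Selivanova \cite{Sel} and Yehia \cite{Y02}, with a real
exponential in place of the trigonometric factor. The parametrization by a
cubic polynomial is of the kind used by Valent \cite{Val}. What we add is
the energy term of the flat metric.

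\subsection{The invariant}

Let $c$ be a constant and suppose that $q(\theta)$, $U$ and $W$ satisfy
\begin{equation}\label{qeq}
U=q''+q,\qquad q'U'+2q''U=qU,\qquad q'W'+2q''W=\tfrac13cU .
\end{equation}
Define
\[
N=-(L^2+2W+2U\rho),\qquad M=N+c+3q\rho,\qquad A=q'L ,
\]
so that $2H=p^2-\rho^2N$. From (\ref{D}) and (\ref{qeq}),
\begin{align*}
\Dc N&=2Up, & \Dc M&=(2U-3q)p+3A\rho,\\
\Dc p&=\rho(U\rho-N), & \Dc A&=qN-\tfrac13U(2N+M).
\end{align*}
When these relations and $\Dc\rho=-p$ are inserted in the derivative below,
all terms containing $M$ or $A^2$ cancel:
\[
\Dc\bigl(NM^2+6AMp+9A^2\rho^2\bigr)=6A(2U-3q)(p^2-\rho^2N)=12A(2U-3q)H .
\]
We also have $\Dc(2q'^2-q^2)=2A(2U-3q)$. Hence
\begin{equation}\label{IC}
I=6(2q'^2-q^2)H-NM^2-6AMp-9A^2\rho^2
\end{equation}
is a strong invariant with leading term $L^6$. At zero energy $N=D^2$, and
$I$ reduces to $-(DM+3A\rho)^2$. The bracket is the cubic weak invariant.

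\subsection{The potentials}

The polynomials (\ref{PhiPsi}) satisfy
$\Psi=12v\Phi-\Phi_{,v}^2=2\Phi\Phi_{,vv}-\Phi_{,v}^2$. Define $\theta$ by
(\ref{VC}), so that $v'=2\Phi/\sqrt\Psi$, and set
\[
q=\frac{\Phi_{,v}}{\sqrt{12\Phi}} .
\]
Then $q'=\sqrt{\Psi/(12\Phi)}$ and $q^2+q'^2=v$. Differentiating the last
relation, with $U=q''+q$, gives $v'=2q'U$. Thus
\[
U=\frac{\sqrt{12}\,\Phi^{3/2}}{\Psi},\qquad q'^2U=\sqrt{\frac{\Phi}{12}} .
\]
After multiplication by $q'/v'$, the last two equations of (\ref{qeq})
become
\[
(q'^2U)_{,v}=q/2,\qquad (q'^2W)_{,v}=c/6 .
\]
The first holds by the definition of $q$. The second gives
$W=2(b+cv)\Phi/\Psi$. Finally, (\ref{qeq}) is unchanged when $q$ and $U$ are
both multiplied by $\kappa$. We obtain the potential (\ref{VC}), whose
invariant is (\ref{IC}) with $q=\kappa\Phi_{,v}/\sqrt{12\Phi}$.

For $g_2=g_3=0$ this is a metamorphosis of a periodic Toda lattice. For
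$\Phi=(v-1)^2(v+2)$ we have $\Psi=3(v-1)^3(v+3)$, and the substitution
$v=4\cosh^2s-3$ gives the elementary example
\begin{equation}\label{elem}
\begin{gathered}
V=\frac{k_1(4\cosh^2s-1)^{3/2}}{r^3\cosh^2s}
+\frac{4\cosh^2s-1}{r^2}
\Bigl(\frac{k_2}{\cosh^2s}+\frac{k_3}{\sinh^2s}\Bigr),\\
\theta=\sqrt3\,s+\arctan\frac{\tanh s}{\sqrt3},
\end{gathered}
\end{equation}
with arbitrary constants $k_1,k_2,k_3$. When $k_3=0$ it is analytic for all
$r>0$ and all real $\theta$.

\section{Classification of the invariants and of the potentials}

\subsection{Absence of further invariants}

Let $V$ be any of the potentials (\ref{VQ}) or (\ref{VC}). In the second
case $\theta-\frac{\sqrt3}{2}\ln v$ is analytic in $1/v$ at infinity. Hence
$W$ and $e^{-\theta/\sqrt3}U$ are analytic functions of
$e^{-2\theta/\sqrt3}$ at the origin, and the latter does not vanish there.
In both cases, as $\theta_1\to\infty$,
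\[
e^{-\theta_1/\sqrt3}\,V(r,\theta+\theta_1)\longrightarrow
\kappa_0\,e^{\theta/\sqrt3}/r^3,\qquad \kappa_0\ne0,
\]
locally uniformly together with all derivatives.

Rotation and rescaling do not change $\dim\Ic_m$. The limit is (\ref{exp})
with $\varphi=\pi/6$, for which (\ref{cryst}) requires $n$ to be a multiple
of six. So (\ref{semi}) gives
\[
\dim\Ic_m(V)\le\#\{(j,l):\ j,l\ge0,\ 2j+6l\le m\}.
\]
The products $H^jI^l$ with $2j+6l\le m$ have independent leading terms and
attain this bound. Every polynomial invariant of $V$, on any connected open
part of its domain, is therefore a polynomial in $H$ and $I$.

In particular, there is no second invariant of degree below six, so the
systems do not separate in any coordinates on the plane. This completes the
proof of (C).

\subsection{Essential parameters}

Suppose that, on some open set, a similarity of the plane carries
$V_{\tilde Q}$ to a nonzero constant multiple of $V_Q$. By section 6.1, the
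sextic invariants of $V_Q$ have leading terms $aL^6+b(p_x^2+p_y^2)^3$. The
sixth power of the angular momentum about a point other than the origin is
not of this form, since it contains a term $L^5p_x$ or $L^5p_y$. So the
similarity fixes the origin, and
$\tilde U(\pm\theta+\theta_1)=\sigma U(\theta)$ for some real $\sigma\ne0$.

Rotations do not affect the polynomial (\ref{Q}). Nor does a reflection,
which only changes the signs of $\beta$ and $\delta$. Scaling multiplies its
roots by $\sigma^2$. Again by section 6.1, $U$ determines the invariant
(\ref{I6}) up to $I\mapsto I+2t_0H$, and this change shifts the roots by
$t_0$. Consequently
\[
\tilde Q(\sigma^2t+t_0)=\sigma^{12}Q(t).
\]
Four of the six coefficients of $Q$ are thus essential. This completes the
proof of (B).

\subsection{Homogeneous potentials up to rank six}

For comparison, table 1 lists all potentials $U(\theta)/r^3$ with
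nonconstant $U$ that have an invariant with leading term $L^m$,
$3\le m\le6$.

For $m\le5$, section 2.3 gives
\[
I=L^m+\alpha L^{m-2}\rho+\beta L^{m-3}p+\gamma L^{m-4}\rho^2
+\delta L^{m-5}\rho p,
\]
where terms with a negative power of $L$ are omitted. In each case
$\beta'=\alpha$ and $\alpha'+\beta=mU'$. With $q=U-\alpha/m$ we obtain
$\beta=mq'$, $\alpha=mq''$ and $U=q''+q$. The remaining conditions are as
follows.

For $m=3$ the only one is $\alpha U'=3\beta U$. For $m=4$ they are
$2\gamma=-\beta U'$ and $\gamma'=2\alpha U'-3\beta U$, and the solutions with
$q''=q$ give the $r^{-3}$ terms of (\ref{old}). For $m=5$ the coefficients
of $p^2$, $\rho^3$ and $L\rho p$ give in turn $\delta=0$, $\gamma=0$ and
$\beta=0$, which forces $U$ to be constant.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cl}
\hline\hline
$m=3$ & $U=q''+q$, \quad $q''q'''-2q'q''-3qq'=0$ \quad (known, \cite{Th,Hiet})\\
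      & $I=L^3+3q''L\rho+3q'p$\\
\hline
$m=4$ & $U=q''+q$, \quad $q'q''''+5q''q'''-6qq'=0$ \quad (known, \cite{Y06})\\
      & $I=L^4+4q''L^2\rho+4q'Lp-2q'U'\rho^2$\\
\hline
$m=5$ & no solutions\\
\hline
$m=6$ & $U$ from (\ref{S}), integrated by (\ref{Q}) and (\ref{quad})\\
      & $I$ given by (\ref{I6})\\
\hline\hline
\end{tabular}
\caption{Potentials $U(\theta)/r^3$ with an invariant of leading term
$p_\theta^m$.}
\end{table}

\section{Conclusions}

For the potentials (\ref{H}) and regular invariants, the passage from fixed
to arbitrary energy imposes no further condition in ranks three, four and
six. In rank six this yields a family of nonseparable integrable potentials
on the Euclidean plane with four essential parameters, labelled by the
singular members of a pencil of cubic curves. It also leads to the closed
form family (\ref{VC}). In both families the polynomial invariants are
generated by the energy and one sextic invariant.

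The classification covers potentials of degree $-3$ and the leading term
$p_\theta^m$ only. Other leading terms, and the general solution with
$W\ne0$, remain to be studied. Statement (A) shows that a genuine extra
condition appears in every rank above six. It does not exclude special
potentials that satisfy this condition, and we do not know whether any of
them has a lowest second invariant of degree greater than six.

\end{document}
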